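# Contractive families of polynomial growth on compact spaces, and a counterexample to Austin's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milićević constructed two continuous maps of a compact metric space such that every pair of points is contracted by one of them, but no composition has a fixed point. His maps generate a free semigroup, and he conjectured that polynomial growth would force a fixed point. We construct compact examples of polynomial growth and determine the least Lipschitz constant they can have. We also construct compact examples with nonexpansive maps. Without compactness we can make the maps commute: there is a complete metric on $\mathbb Z^3$ for which the three unit translations form a contractive family. This disproves Austin's conjecture with the least possible number of maps.

## 1. Introduction

Let $(X,d)$ be a nonempty complete metric space and let $0<\lambda<1$. A finite family $\{f_1,\dots,f_n\}$ of continuous self-maps of $X$ is *$\lambda$-contractive* if for all $x,y\in X$ there is an $i$ with
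$$d(f_i(x),f_i(y))\le\lambda\, d(x,y).$$
It is *contractive* if this holds for some $\lambda<1$. A *word* is a nonempty finite sequence of the $f_i$, listed in the order in which they are applied. We write $\gamma(m)$ for the number of distinct maps defined by words of length $m$.

Stein [6] conjectured that in every contractive family some word has a fixed point. We call a $\lambda$-contractive family a *$\lambda$-counterexample* if no word has a fixed point.

### Previous results

The best results I know of are the following.

* Austin [2] constructed a $\frac34$-counterexample consisting of two $1$-Lipschitz maps of a noncompact space.
* Milićević [4, Theorem 1.3] constructed, for every $\lambda$, a $\lambda$-counterexample consisting of two continuous maps of a compact space. No Lipschitz bound is given. In this example and in Austin's, $\gamma(m)=2^m$.
* A *commuting* contractive family has a common fixed point in each of these cases:
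  * $n=2$, or $X$ is compact, or $X$ is bounded and the maps are uniformly continuous (Austin [2]);
  * $n=3$ and $\lambda<10^{-23}$ (Milićević [5]);
  * the family is $\{f,f^2,\dots,f^n\}$ (the Generalized Banach Contraction Theorem; see [1, 3]).

Two conjectures were made about algebraic conditions that should rule out counterexamples. Austin [2] conjectured that every commuting contractive family has a common fixed point. Milićević [4, Conjecture 6.4] conjectured the same whenever $\gamma$ is bounded by a polynomial.

Read literally, the second conjecture fails for two distinct constant maps. The real question, which is the one motivating it in [4], is whether polynomial growth forces *some word* to have a fixed point.

### New results

Each part of the first theorem strengthens the main theorem of [4].

**Theorem 1.** *Let $0<\lambda<1$. For each of the following properties there is a $\lambda$-counterexample $\{f,g\}$ with that property on a compact ultrametric space.*

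*(a) $\gamma(m)\le (m+1)^2\,\omega(m)$ for all $m$, where $\omega\ge1$ is any prescribed function tending to infinity.*

*(b) Both maps are $\lambda^{-1}$-Lipschitz, and $\gamma(m)\le(m+1)^{15}$ for all $m$.*

*(c) Both maps are $1$-Lipschitz.*

So Milićević's conjecture fails in its weak form, even on compact spaces. The constant $1$ in (c) is optimal by Banach's theorem. The constant $\lambda^{-1}$ in (b) is also optimal:

**Theorem 2.** *Let $\{f,g\}$ be a $\lambda$-counterexample in which both maps are $L$-Lipschitz, with $L<\lambda^{-1}$. Then $\gamma(m)\ge\kappa^m$ for some $\kappa=\kappa(\lambda,L)>1$. If $L=1$, then $\gamma(m)=2^m$.*

By Austin's result, the maps in a compact counterexample cannot commute. On complete spaces they can.

**Theorem 3.**

*(a) There is a complete metric on $\mathbb Z^3$, inducing the discrete topology, for which the three translations $x\mapsto x+e_i$ form a contractive family.*

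*(b) For every $0<\lambda<1$ there is a $\lambda$-counterexample consisting of $18$ commuting homeomorphisms of a countable complete ultrametric space.*

No word in the translations of (a) has a fixed point, and we may add further words to the family. Together with [2], this shows that **Austin's conjecture holds for families of $n$ maps if and only if $n\le2$.** It also shows that the theorem of [5] is false without a restriction on $\lambda$.

The proofs are self-contained. The idea of preventing periodic sequences of letters from contracting indefinitely is due to Austin [2] and is also used in [4].

We will use the following evident fact several times.

> **(U)** Partition a set into classes and give each class a weight $\ge1$. Let the distance between points in different classes be the larger of the two weights. Let the distance between distinct points of one class be a number in $(0,1]$ depending only on the class. This defines a complete ultrametric inducing the discrete topology.

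## 2. Compact examples: proof of Theorem 1

A *finite system* is a finite ultrametric space with at least two points, together with a $\lambda$-contractive pair $f,g$.

**Lemma 4.** *Let $X_1,X_2,\dots$ be finite systems, and suppose that every word is fixed-point free on at least one $X_k$. Then $X=\prod_kX_k$ has a compact ultrametric for which the coordinatewise maps $f,g$ form a $\lambda$-counterexample. If $f,g$ are $L$-Lipschitz on every factor, then they are $L$-Lipschitz on $X$.*

*Proof.* Rescale the metrics $d_k$ so that $\operatorname{diam}X_{k+1}$ is at most $\lambda$ times the least positive distance in $X_k$. Put $d(x,y)=\max_kd_k(x_k,y_k)$. This ultrametric induces the product topology, so $X$ is compact and $f,g$ are continuous. The assertions about Lipschitz constants and fixed points are immediate.

Let $x\ne y$ first differ in coordinate $k$, so that $d(x,y)=d_k(x_k,y_k)$. Apply a map that contracts $x_k,y_k$ by the factor $\lambda$. The earlier coordinates remain equal, and every later factor has diameter at most $\lambda d(x,y)$. So this map contracts $x,y$ by the factor $\lambda$. ∎

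### Part (a)

For $2\le M\le N$, let $E(N,M)=\{0,\dots,N\}\times\mathbb Z/M\mathbb Z$, with
$$f(r,c)=(\min(r+1,N),\,c+1),\qquad
g(r,c)=\begin{cases}(0,c+1)&r<N,\\ (0,0)&r=N.\end{cases}$$
We call the last case a *reset*. Distinct points $(r,c),(r',c')$ are at distance $1$ if $r\ne r'$, and at distance $\lambda^{r+1}$ if $r=r'$. This is an ultrametric by (U).

A pair with $r\ne r'$ is contracted by $g$. A pair with $r=r'<N$ is contracted by $f$. A pair with $r=r'=N$ is merged by $g$. So $E(N,M)$ is a finite system.

No word of length $m<M$ has a fixed point. Indeed, a closed trajectory containing a reset must climb from $r=0$ to $r=N$, so it has length greater than $N$. Without a reset, $c$ increases by $m\not\equiv0\pmod M$.

Now consider a word of length $m$ that begins with exactly $i$ letters $f$ and ends with exactly $j$ letters $f$. Suppose it has at least $N$ consecutive letters $f$ between two letters $g$. Then $N<m$, and the word defines one of the $M$ constant maps with first coordinate $\min(j,N)$. Otherwise only its first $g$ can cause a reset, and the map is determined by $m,i,j$. So for fixed $m,i,j$ there are at most $M+1$ possible maps, and only one if $N\ge m$.

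Choose an increasing sequence $N_k\ge k+1$ such that $\omega(m)\ge(k+2)!$ whenever $m>N_k$. Apply Lemma 4 to the systems $E(N_k,k+1)$. On the product,
$$\gamma(m)\le(m+1)^2\prod_{k:\,N_k<m}(k+2)\le(m+1)^2\omega(m).$$

### Part (b)

For $N\ge2$, let $Y_N$ be the set of triples $(r,p,q)$ with $r\in\{0,\dots,N\}$ and $p,q\in\mathbb Z/N\mathbb Z$, subject to $p=0$ if $r=0$, and $q=0$ if $r=N$. We call $r$ the height.

The map $f$ replaces $r$ by $\min(r+1,N)$, and $g$ replaces $r$ by $\max(r-1,0)$. Both maps add $1$ to $p$ and to $q$, except that $p$ is set to $0$ if the new height is $0$, and $q$ is set to $0$ if the new height is $N$.

For distinct points put
$$d\big((r,p,q),(r',p',q')\big)=\begin{cases}\lambda^{-\max(r,r')}&(r,p)\ne(r',p'),\\ \lambda^{r}&(r,p)=(r',p').\end{cases}$$
This is an ultrametric by (U).

In the first case $R=\max(r,r')\ge1$. The distance is then at most $\lambda^{-(R-1)}$ after $g$, and at most $\lambda^{-(R+1)}$ after $f$. In the second case $q\neq q'$, so $r<N$. The distance is then at most $\lambda^{r+1}$ after $f$, and at most $\lambda^{r-1}$ after $g$. Thus $Y_N$ is a finite system and both maps are $\lambda^{-1}$-Lipschitz.

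A trajectory of length $m<N$ cannot visit both heights $0$ and $N$, so one of $p,q$ increases by $m$. Hence no word of length less than $N$ has a fixed point.

To count maps, fix a word of any length $m$. Both letters preserve the weak order of heights. This gives the following description of the word.

* The initial heights whose trajectories visit $0$ form an interval $[0,\alpha]$ with $\alpha\le m$. At such a visit, the coordinates $(r,p)$ merge with those of the trajectory started at height $0$. So all these trajectories have the same final value $(r^-,p^-)$ of $(r,p)$. Here $r^-$ and $p^-$ lie in $\{0,\dots,m\}$, if we represent $p^-$ by the time since the last visit to $0$. On all other trajectories $p$ increases by $m$.
* Symmetrically, the initial heights whose trajectories visit $N$ form an interval $[N-\beta,N]$. These trajectories have a common final value $(N-r^+,q^+)$ of $(r,q)$, with $\beta,r^+,q^+\in\{0,\dots,m\}$. On all other trajectories $q$ increases by $m$.
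* If neither end is visited, the height changes by $S$, the number of letters $f$ minus the number of letters $g$.

So the map is determined by the seven integers $\alpha,\beta,r^-,r^+,p^-,q^+,S$, each of which has at most $m+1$ possible values. For $N>m$ no trajectory meets both ends, so these integers depend only on the word and not on $N$.

Choose $2\le N_1<N_2<\cdots$ such that $N_k$ is at least the number of self-maps of $Y_{N_1}\times\dots\times Y_{N_{k-1}}$. Apply Lemma 4 to the systems $Y_{N_k}$.

Words of length $m$ induce at most $(m+1)^7$ maps on the product of all factors with $N_k>m$. If there is a factor with $N_k\le m$, take the last one. The words induce at most $(m+1)^7$ maps on it, and at most $N_k\le m$ maps on the product of the earlier factors. Hence $\gamma(m)\le(m+1)^{15}$.

### Part (c)

We attach a counter to the de Bruijn shift register. For $m\ge1$, let $Z_m=\{f,g\}^m\times\mathbb Z/(m+1)\mathbb Z$. A letter $s\in\{f,g\}$ acts by
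$$(z_1\cdots z_m,\ c)\longmapsto\begin{cases}(z_2\cdots z_ms,\ c+1)&s=z_1,\\ (z_2\cdots z_ms,\ 0)&s\ne z_1.\end{cases}$$
The distance between distinct points $(z,c),(z',c')$ is $\lambda^j$, where $j\le m$ is the length of the longest common suffix of $z$ and $z'$. This is an ultrametric.

If $j<m$, both letters contract the pair by the factor $\lambda$. If $j=m$, one letter preserves the distance and the other merges the pair. So $Z_m$ is a finite system with $1$-Lipschitz maps.

Suppose a word $w$ of length $m$ fixes $(z,c)$. Then $z=w$, so at each step the letter applied is the first letter stored. Hence $c$ increases by $m\not\equiv0\pmod{m+1}$, a contradiction. Applying Lemma 4 to $Z_1,Z_2,\dots$ completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

(Fixed point criteria in terms of Lipschitz constants go back to Stein [6].) For $t>0$ put $\mu=\lambda^t+L^t$. Then
$$d(f(x),f(y))^t+d(g(x),g(y))^t\le\mu\,d(x,y)^t,$$
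and by induction
$$\sum_{|w|=m}d(w(x),w(y))^t\le\mu^md(x,y)^t .$$
If more than $\mu^m$ words of length $m$ defined the same map, that map would be a strict contraction and would have a fixed point. Hence $\gamma(m)\ge(2/\mu)^m$.

As a function of $t$, $\mu$ has value $2$ and derivative $\log(\lambda L)<0$ at $t=0$. So $\mu<2$ for small $t>0$. If $L=1$, let $t\to\infty$ to get $\gamma(m)=2^m$. ∎

## 4. Eighteen commuting maps: proof of Theorem 3(b)

This short construction already disproves Austin's conjecture.

Let $P=\{x\in\mathbb Z^3:x_1+x_2+x_3=0\}$ and $X=P\times\mathbb Z$. The *level* of $(x,t)\in X$ is $\max_ix_i\ge0$. Define the distance between distinct points of levels $R$ and $R'$ to be
$$\lambda^{R}\ \text{ if }R=R',\qquad \lambda^{-\max(R,R')}\ \text{ if }R\ne R'.$$
By (U) this is a complete ultrametric inducing the discrete topology.

There are $18$ nonzero vectors $v\in P$ with all $|v_i|\le2$. For each of them put $f_v(x,t)=(x+v,t+1)$. These are commuting homeomorphisms, and no word in them has a fixed point. To check contractivity, take distinct points $(x,t),(y,t')$ of levels $R\ge R'$ respectively.

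*Case 1: $R=R'$.* Choose $i,j$ with $x_i=y_j=R$, and choose $k\notin\{i,j\}$. Let $v$ have $-2$ in position $k$ and $1$ elsewhere. Both images have level $R+1$, so the distance is multiplied by $\lambda$.

*Case 2: $R>R'$, and $\max(x_k,y_k)\le R-3$ for some $k$.* Let $v$ have $2$ in position $k$ and $-1$ elsewhere. Both images have level at most $R-1$, so their distance is at most $\lambda^{-(R-1)}$.

*Case 3: $R>R'$, and $\max(x_k,y_k)\ge R-2$ for all $k$.* Choose $i$ with $x_i=R>y_i$. The coordinate sums of $x$ and $y$ agree, so there is $j\ne i$ with $y_j>x_j$. Then $a=R-y_j\in\{1,2\}$. Let $v$ have $0$ in position $i$, $a$ in position $j$, and $-a$ in the third position. Both images have level exactly $R$. Since $R\ge1$, their distance is $\lambda^R\le\lambda\cdot\lambda^{-R}$. ∎

## 5. Three commuting maps: proof of Theorem 3(a)

In Section 4, a pair of points is moved inwards until both lie in one small set. It is then moved outwards through smaller and smaller disjoint sets. We do the same with three translations.

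The small sets, called *cells*, will lie on a sparse family of lines, so that a pair can be steered around them until it is ready to enter one. The distance between two cells should not depend on the points chosen in them. We achieve this by defining it through a game in which an opponent may move points within their cells.

Until §5.4, distances in $\mathbb Z^3$ refer to the sup norm, and boxes consist of integer points.

### 5.1 Rails and cells

For $x\in\mathbb Z^3$ and $l\in\{1,2,3\}$ put
$$u_l(x)=x_1+x_2+x_3-3x_l,\qquad \rho(x)=\max_lu_l(x).$$
The $u_l$ sum to zero, so $\rho\ge0$. Adding $e_l$ lowers $u_l$ by $2$ and raises the other two by $1$. Adding $\mathbf 1=(1,1,1)$ changes none of them.

A *type* is a pair $\tau=(k,r)$ with $k\in\{1,2,3\}$ and $r\in\{0,1,2\}$. Given $k$, we write $i<j$ for the other two indices. Put $G=1000$. Choose $36$ distinct primes $p(\tau,\sigma,l)>20G$, one for each type $\tau=(k,r)$, each $\sigma\in\{1,2\}$ and each $l\in\{i,j\}$. Define the subgroups
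$$\Lambda(\tau,\sigma)=\{x\in\mathbb Z^3: p(\tau,\sigma,l)\text{ divides }x_l\text{ for }l=i,j\}.$$

Let $A_\tau$ be the set of $x\in\Lambda(\tau,1)\cup\Lambda(\tau,2)$ for which both $x_i$ and $x_j$ differ by more than $G$ from every multiple of each of the $32$ primes of the other types. It is a union of lattice lines parallel to $e_k$, which we call *rails*. Put $A=\bigcup_\tau A_\tau$.

Call an integer *marked* if it is divisible by one of the $36$ primes. Call a pair $(x,y)$ of points *clean* if none of its six coordinates is marked. Every point of $A$ has at least two marked coordinates. We need three facts.

**(F1)** *Sets $A_\tau$ of different types are more than $G$ apart. A set of diameter at most $G$ meets at most two rails, and they are parallel.*

Given two types, take an index $l$ different from both of their directions. By definition, points of the two sets have $l$-th coordinates differing by more than $G$. Distinct rails of type $\tau$ lying in the same $\Lambda(\tau,\sigma)$ are also more than $G$ apart. Both assertions follow.

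**(F2)** *For any $x,y$ there is $z\in[0,72]^3$ such that $(x+z,y+z)$ is clean. If $x_l,y_l$ are unmarked, we may take $z_l=0$.*

Indeed, each prime excludes at most two of the $73$ values of $z_l$.

**(F3)** *Suppose $(x,y)$ and $(x+z,y+z)$ are clean, and all $z_l\ge0$. Then the first pair can be moved to the second by simultaneous positive unit steps, with both points staying outside $A$.*

Change one coordinate at a time. The other two coordinates of each point are then unmarked.

For a type $\tau=(k,r)$ and an integer $n\ge0$, define the *cell*
$$C(\tau,n)=\{x\in A_\tau:\ \max(u_i(x),\,u_j(x)+r)=n,\ \ u_k(x)\le n\}.$$
The cells are pairwise disjoint, and
$$C(\tau,n)+e_k\subseteq C(\tau,n+1).\tag{1}$$

Write $x\sim y$ if $x=y$ or if $x,y$ lie in one cell. Put $h(x)=n$ on $C(\tau,n)$, and $h(x)=\rho(x)$ outside the cells. Then $h$ is constant on equivalence classes, and $\rho\le h\le\rho+2$. In particular, a unit step changes $h$ by at most $4$.

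### 5.2 A game

One or two tokens are placed in $\mathbb Z^3$. In each *round*, an opponent first moves each token to an equivalent point. We then choose $l$ and add $e_l$ to every token. Note that the opponent cannot move a token lying outside $A$. Two tokens *meet* when they occupy equivalent points.

**Lemma 5.** *From any position of two tokens we can force a clean pair within $2000$ rounds.*

*Proof.* Call $x$ *$K$-clear* if $x+[0,K]^3$ misses $A$. We claim that if $2K+2\le G$, then we can make a chosen token $K$-clear within $4K+2$ rounds.

If the token is not already $K$-clear, walk it towards a point of $A$ in its box until it first lies in $A$. This takes at most $3K$ rounds. The opponent now puts it at some point $x\in A$, on a rail parallel to $e_k$, say.

By (F1), the box $x+[0,2K+2]^3$ meets at most one other rail, also parallel to $e_k$. That rail cannot meet both of the segments $\{x+se_l:1\le s\le K+2\}$ with $l\ne k$. So we can choose $l\neq k$ for which the segment misses $A$.

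The $l$-th coordinate is constant on each of the two rails. The boxes
$$x+e_l+[0,K]^3\quad\text{and}\quad x+(K+2)e_l+[0,K]^3$$
have disjoint ranges of $l$-th coordinates, and neither range contains $x_l$. So one of the boxes misses $A$. Walking along the segment to its corner proves the claim.

Now make the first token $362$-clear, in at most $1450$ rounds. Then make the second token $72$-clear, in at most $290$ rounds. Meanwhile the first token stays in its box, and it ends up $72$-clear. By (F2), at most $216$ further rounds produce a clean pair. ∎

For a pair $(x,y)$ put $M_l=\max(u_l(x),u_l(y))$. The *spread* of the pair is $\max_lM_l-\min_lM_l$. Adding $e_l$ to both points lowers $M_l$ by $2$ and raises the other two by $1$.

**Lemma 6.** *For every $D$ there is $T$ such that, from any clean pair of spread at most $D$, we can force the tokens to meet within $T$ rounds.*

*Proof.* We construct a path of bounded length that keeps both tokens outside $A$ until its last step, and ends with both in one cell. The opponent cannot interfere with such a path.

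*Step 1: choosing the type.* The three numbers $u_l(x)-u_l(y)$ sum to zero. So there are indices $i<j$ such that one of $M_i,M_j$ is attained at $x$ and the other at $y$. This property is preserved when the pair is translated. Let $k$ be the third index.

Each of $e_i,e_j$ changes $M_i-M_j$ by $3$, in opposite directions. Translate by a multiple of one of them, and then by a multiple of $e_k$, to arrange that
$$r:=M_i-M_j\in\{0,1,2\},\qquad M_k\le M_i .$$
The total translation $z$ has nonnegative coordinates, bounded in terms of $D$. Put $\tau=(k,r)$. For every integer $t$, both of the points
$$x^*=x+z+t\mathbf 1,\qquad y^*=y+z+t\mathbf 1$$
satisfy $\max(u_i,u_j+r)=M_i\ge u_k$, where $M_i$ is the value after translation. If both lie in $A_\tau$, they therefore lie in one cell.

*Step 2: choosing the direction of approach.* Put $w=x-y$. We claim that there are an ordering $(\Lambda,\Lambda')$ of the two groups $\Lambda(\tau,1),\Lambda(\tau,2)$ and an index $l\in\{i,j\}$ such that
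$$w+se_l\notin\Lambda\quad\text{and}\quad w-se_l\notin\Lambda'\qquad(1\le s\le G).\tag{2}$$
The primes exceed $2G$, so each group contains at most one of the vectors $w\pm se_l$ with $l\in\{i,j\}$ and $1\le s\le G$. Thus each group rules out at most one of the four choices of ordering and index. This proves the claim.

*Step 3: choosing $t$.* The conditions $x^*\in\Lambda$ and $y^*\in\Lambda'$ prescribe $t$ modulo four distinct primes. For each of the other $32$ primes, the remaining conditions for $x^*,y^*\in A_\tau$ exclude at most $4(2G+1)<20G$ residues of $t$. By the Chinese remainder theorem we can satisfy all the conditions with $G\le t<G+\Pi$, where $\Pi$ is the product of the $36$ primes.

*Step 4: the path.* Let $1\le s\le G$. The point $x^*-se_l$ is not in $\Lambda$, because $x^*\in\Lambda$ and the primes exceed $G$. It is not in $\Lambda'$, by (2) and $y^*\in\Lambda'$. It is not on a rail of another type, by (F1). The same argument applies to $y^*$. Hence
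$$x^*-se_l\notin A,\qquad y^*-se_l\notin A\qquad(1\le s\le G).\tag{3}$$

Consider the boxes $Q_s=se_l+[0,72]^3$ for $s=1,74,147$. Their ranges of $l$-th coordinates are disjoint and do not contain $0$. By (F1), $x^*-[0,G]^3$ meets at most one rail besides the rail through $x^*$, and the $l$-th coordinate is constant on both. So $x^*-Q_s$ meets $A$ for at most one of the three values of $s$. The same holds for $y^*$. Fix $s$ such that both $x^*-Q_s$ and $y^*-Q_s$ miss $A$.

By (F2) there is $q\in Q_s$ such that $(x^*-q,y^*-q)$ is clean. Since $t\ge G$, the vector $z+t\mathbf 1-q$ has nonnegative coordinates. So (F3) takes us from $(x,y)$ to this pair. Next move inside the two boxes to $(x^*-se_l,y^*-se_l)$. Finally move along $e_l$ to $(x^*,y^*)$, using (3). The length of the path is $z_1+z_2+z_3+3t$, which is bounded in terms of $D$. ∎

**Lemma 7.** *For every positive integer $R$ there are $T$ and $h_0$ with the following properties.*

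*(i) From any position $(x,y)$ of two tokens we can force, within $T$ rounds, either a meeting or a decrease of $\max(h(x),h(y))$ by at least $R$.*

*(ii) From any position $x$ of one token with $h(x)>h_0$ we can force, within $T$ rounds, a decrease of $h$ by at least $R$.*

*Proof.* Put $N=R+8072$ and $D=3N+72$.

(i) First reach a clean pair by Lemma 5. This increases $\max(h(x),h(y))$ by at most $8000$. At a clean pair this quantity equals $\max_lM_l$. If the spread is now at most $D$, apply Lemma 6.

Otherwise let $M_k$ be the least of the $M_l$. By (F2) and (F3), we can move to another clean pair by a translation $z$ with $z_k=0$ and $N\le z_i,z_j\le N+72$. This lowers each of $M_i,M_j$ by at least $N-72$. It raises $M_k$ by at most $2N+144=D-(N-72)$. So $\max_lM_l$ falls by at least $N-72=R+8000$.

(ii) Take $h_0=D+8000$, and treat the token as a pair $(x,x)$ whose members always move together. After applying Lemma 5 we have $\rho(x)>D$. Since $\min_lu_l(x)\le0$, the spread exceeds $D$, so the second case of (i) applies. ∎

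### 5.3 From strategies to potentials

The next lemma is the usual value-function construction of dynamic programming. It applies to both the one-token and the two-token game. Call a set or function of positions *invariant* if it is unaffected by the opponent's moves. For a position $p$, let $p+e_l$ be the result of adding $e_l$ to every token.

**Lemma 8.** *Let $E$ be an invariant set of positions. Let $\varphi\ge0$ be an invariant function that changes by at most $B$ in a round. Suppose that from every position outside $E$ we can force, within $T$ rounds, either entry into $E$ or a decrease of $\varphi$ by at least $1$.*

*Let $0<\varepsilon\le1/T$. For $p\notin E$, let $V(p)$ be the infimum of those $v$ for which we have a strategy from $p_0=p$ ensuring*
$$\varphi(p_t)+\varepsilon t\le v\quad\text{at all times $t\ge 0$ before the first entry into $E$,}$$
*where $p_t$ is the position after $t$ rounds. Then $V$ is invariant and $\varphi\le V\le\varphi+BT+1$. Moreover, for every $p\notin E$ there is an $l$ such that*
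$$p+e_l\in E\quad\text{or}\quad V(p+e_l)\le V(p)-\varepsilon .$$

*Proof.* The opponent moves first, so $V$ is invariant. Taking $t=0$ gives $V\ge\varphi$.

For the upper bound, use the assumed strategy repeatedly, in stages numbered $a=0,1,2,\dots$. Stage $a$ starts with $\varphi\le\varphi(p)-a$ and ends by time $(a+1)T$. Throughout that stage,
$$\varphi(p_t)+\varepsilon t\le\varphi(p)-a+BT+(a+1)=\varphi(p)+BT+1.$$

For the last assertion, suppose no $p+e_l$ lies in $E$. Let $v>V(p)$ and take a strategy ensuring the bound $v$. Let $l$ be its first move when the opponent leaves $p$ unchanged. The rest of the strategy shows that $V(p+e_l)\le v-\varepsilon$. Letting $v$ decrease to $V(p)$ gives $\min_lV(p+e_l)\le V(p)-\varepsilon$. ∎

**One token.** Take $R=1$ in Lemma 7(ii), and apply Lemma 8 with $\varphi=h$ and $E=\{h\le h_0\}$. Call the resulting function $H$, and extend it by $H=h$ on $E$. Then $H$ is invariant, and $h\le H\le h+C$ for some integer $C$. So $H$ changes by at most $B=C+4$ in a round.

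Put $H_0=h_0+C+4$. If $H(x)>H_0$, then neither $x$ nor any $x+e_l$ lies in $E$. Hence, for some fixed $\varepsilon>0$,
$$H(x)>H_0\ \Longrightarrow\ H(x+e_l)\le H(x)-\varepsilon\ \text{ for some }l.\tag{4}$$

**Two tokens.** Now take $\varphi(x,y)=\max(H(x),H(y))$ and $E=\{(x,y):x\sim y\}$. Lemma 7(i) with $R=C+1$ verifies the hypothesis of Lemma 8, for some $T$. Apply that lemma with $\delta=\min(1/T,\varepsilon/2)$ in place of $\varepsilon$.

We obtain a symmetric invariant function $V$ on inequivalent pairs, and a constant $C'>0$, such that for all $x\not\sim y$,
$$\max(H(x),H(y))\le V(x,y)\le\max(H(x),H(y))+C',\tag{5}$$
$$\text{for some } l,\quad x+e_l\sim y+e_l\ \text{ or }\ V(x+e_l,y+e_l)\le V(x,y)-\delta.\tag{6}$$

We need one more property. Choose an integer $J>C'/\delta$ and put $K=H_0+2BJ$. We claim that
$$H(x)>H(y)+K\ \Longrightarrow\ V(x,y)=H(x).\tag{7}$$

Let $p_t=(x^{(t)},y^{(t)})$ be the position after $t$ rounds, starting from $(x,y)$. For $t\le J$ we have $H(x^{(t)})>H_0+H(y^{(t)})$, whatever is played. So during the first $J$ rounds the tokens do not meet, and we may use (4) on the first token in every round. This gives
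$$\varphi(p_t)\le H(x)-2\delta t\qquad(0\le t\le J).$$
By (5), $V(p_J)\le H(x)-2\delta J+C'<H(x)-\delta J$. We can therefore continue from $p_J$ in such a way that $\varphi(p_t)+\delta t\le H(x)$ at all times before a meeting. Thus $V(x,y)\le H(x)$. The reverse inequality is in (5), so (7) holds.

### 5.4 The metric

Put $\theta=2^{1/(K+C')}>1$, and define
$$d(x,y)=\begin{cases}0&x=y,\\ 2^{-n-1}&x\ne y\text{ and }x,y\in C(\tau,n),\\ \theta^{V(x,y)}&x\not\sim y.\end{cases}$$
This function is symmetric. Distances within an equivalence class are at most $\frac12$. Distances between different classes are at least $1$, and depend only on the two classes.

*Triangle inequality.* By these remarks, $d(x,z)\le d(x,y)+d(y,z)$ holds whenever two of the three points are equivalent. So assume they are pairwise inequivalent. By symmetry we may also assume $H(x)\ge H(z)$.

If both $H(y)$ and $H(z)$ are less than $H(x)-K$, then (7) gives $d(x,z)=d(x,y)$. Otherwise (5) shows that both $V(x,y)$ and $V(y,z)$ are at least $H(x)-K$. Then, using (5) again,
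$$d(x,y)+d(y,z)\ge2\theta^{H(x)-K}=\theta^{H(x)+C'}\ge d(x,z).$$

*Completeness.* A Cauchy sequence eventually stays in one equivalence class. All nonzero distances within a class are equal, so the sequence is eventually constant. Hence $d$ is complete and induces the discrete topology. In particular, the translations are homeomorphisms.

*Contractivity.* Let $x\ne y$. If $x\sim y$, then by (1) one of the three translations halves their distance. If $x\not\sim y$, take $l$ as in (6). Translation by $e_l$ either reduces the distance from at least $1$ to at most $\frac12$, or multiplies it by at most $\theta^{-\delta}$.

So the three unit translations form a $\lambda$-contractive family with $\lambda=\max(\frac12,\theta^{-\delta})<1$. This proves Theorem 3(a). ∎

## 6. Remaining questions

I have not optimised the growth exponents in Theorem 1. By [5] and Theorem 3(b), the least $n$ for which commuting $\lambda$-counterexamples with $n$ maps exist for *every* $\lambda$ lies between $4$ and $18$. I do not know its value.
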